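\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}

\title[Local minimality of the disk with a diameter constraint]{Local minimality of the disk for Dirichlet eigenvalues with a diameter constraint: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Bogosel, Henrot and Lucardesi: among plane sets of given diameter, the disk is a weak local minimizer of exactly 17 eigenvalues of the Dirichlet-Laplacian, and it minimizes none of the others. We first write the second order shape derivative, for simple and double eigenvalues alike, as a weighted sum of squares. Then we determine the signs of the weights from the three-term recurrence of the Bessel functions and a table of their zeros.
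\end{abstract}

\maketitle

\section{Introduction}

Ever since Rayleigh, a basic question in spectral geometry has been to decide which eigenvalues are minimized by the disk (see \cite{H} for a survey). For a bounded open set $\Omega\subset\mathbb R^2$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of
\[
-\Delta u=\lambda u\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega .
\]
When the area is prescribed, the disk minimizes $\lambda_1$, by the Faber--Krahn inequality. It is a local minimizer of $\lambda_3$, by Wolf and Keller \cite{WK}, and it minimizes no $\lambda_h$ with $h\ge5$, by Berger \cite{Ber}. Recently, Dai and Zhao \cite{DZ} extended the result on $\lambda_3$ to every dimension, and Baur \cite{Baur} studied sums of eigenvalues near the disk.

Here the prescribed quantity is the diameter $D(\Omega)$. After a scaling, the problem reads
\begin{equation}\label{minD}
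\min\{\lambda_h(\Omega)\ :\ \Omega\subset\mathbb R^2,\ D(\Omega)\le 2\},
\end{equation}
and the competitor under study is the unit disk $\D$. The following result is \cite[Theorem 1.3]{BHL}.

\begin{theorem}[Bogosel--Henrot--Lucardesi]\label{main}
If
\begin{equation}\label{list}
h\in\{1,2,3,4,5,7,8,11,12,16,17,27,33,34,41,42,50\},
\end{equation}
then $\D$ is a weak local minimizer of \eqref{minD}. For every other $h$, there are sets of constant width $2$, arbitrarily close to $\D$, whose $h$-th eigenvalue is smaller than $\lambda_h(\D)$.
\end{theorem}

Weak local minimality means that, along the deformations of constant width, the first derivative of $\lambda_h$ vanishes and the second one is non negative (Definition \ref{defwlm}). Part of this classification was obtained at the same time by Fattah and Berrada \cite{FB}, who left ten indices undecided. To our knowledge, the only complete proof is the one in \cite{BHL}.

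Let us compare that proof with ours. The eigenvalues of $\D$ are the numbers $j_{m,p}^2$, where $j_{m,p}$ is the $p$-th positive zero of the Bessel function $J_m$. In \cite{BHL} the orders $m=0$, $m=1$ and $m\ge2$ are studied separately, and the last is split into seven cases. For $m\ge1$ the second derivative is adapted from \cite{Ber}, and contains cross terms and an unknown phase. Its sign is found by means of monotonicity lemmas, numerical values of many Bessel quotients, and the study of a polynomial in two variables, of degree eight in $m$.

We prove instead one formula, valid for all $m$, in which the second derivative is an extreme value of
\[
\sum_\ell R_\ell\,|\widehat{\phi g}(\ell)|^2 .
\]
Here $\phi$ is the perturbation of the support function, $g$ is the normal derivative of an eigenfunction, and the $R_\ell$ are explicit weights. There are no cross terms to estimate, and all but finitely many weights are positive by inspection. The large orders $m$ are settled by one elementary inequality. Besides a standard table of the zeros $j_{m,p}$, the only numerical input consists of fourteen values of two rational functions.

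Several ingredients come from earlier work. We owe to \cite{BHL} the use of support functions, the weights $R_\ell$ and the criterion $R_\ell\ge0$ for minimality. The same holds for the thresholds $\beta,\gamma$ below, the frequencies of the test perturbations, and the idea of adding the two branches for $\lambda_{27}$. Differentiating the boundary condition twice is a classical method, see \cite[Chapter 5]{HP}. For the cluster $\lambda_2=\dots=\lambda_{d+1}$ of the ball of $\mathbb R^d$ under a volume constraint, \cite{DZ} also expresses the second variation through the Dirichlet-to-Neumann map acting on products like $\phi g$. No result of these works is assumed in what follows.

\section{Shape derivatives at the disk}

\subsection{Definitions and notations}

We write $n=(\cos\theta,\sin\theta)$, $\tau=(-\sin\theta,\cos\theta)$, and $\widehat w(\ell)=\frac1{2\pi}\int_0^{2\pi}w\,e^{-i\ell\theta}d\theta$. A smooth $2\pi$-periodic function $f$ with $f+f''>0$ is the support function of a convex domain, whose boundary is the curve $fn+f'\tau$. A convex domain has constant width $2$ when its support function satisfies $f(\theta)+f(\theta+\pi)=2$, and its diameter is then $2$ (see \cite{Sch}).

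\begin{definition}\label{defwlm}
An \emph{admissible deformation} is a family $\Omega_\e$ of convex domains of constant width $2$, with support functions
\begin{equation}\label{support}
f_\e=1+\e\phi+\e^2\psi+o(\e^2)\qquad\hbox{uniformly in }\theta,
\end{equation}
where $\phi$ and $\psi$ are smooth. The shape derivatives $\lambda_h'$ and $\lambda_h''$ are defined by
\[
\lambda_h(\Omega_\e)=\lambda_h(\D)+\e\lambda_h'+\tfrac12\e^2\lambda_h''+o(\e^2).
\]
We call $\D$ a \emph{weak local minimizer} of $\lambda_h$ if $\lambda_h'=0$ and $\lambda_h''\ge0$ for all admissible deformations.
\end{definition}

The width condition forces $\phi$ and $\psi$ to have only odd frequencies. Conversely, for every smooth real $\phi$ with odd frequencies, $f_\e=1+\e\phi$ defines an admissible deformation. It has the form $(I+\e V)(\D)$ used in \cite{BHL}, with $V=\phi n+\phi'\tau$ on $\partial\D$. Moreover, every family $(I+\e V)(\D)$ of constant width $2$, with $V$ smooth, is admissible, since its support function is smooth in $(\e,\theta)$.

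We need three classical facts on Bessel functions of integer order, see \cite[\S\S 2.1, 2.12, 15.22, 15.28, 15.3]{W}.
\begin{itemize}
\item[(B1)] $J_{-\ell}=(-1)^\ell J_\ell$ and $xJ_\ell'=xJ_{\ell-1}-\ell J_\ell=\ell J_\ell-xJ_{\ell+1}$. In particular, $x(J_{\ell-1}+J_{\ell+1})=2\ell J_\ell$.
\item[(B2)] For $\ell\ge0$, $J_\ell$ is positive on $(0,j_{\ell,1})$, and $\ell<j_{\ell,1}<j_{\ell+1,1}$.
\item[(B3)] (Siegel) If $|\ell|\ne|\ell'|$, then $J_\ell$ and $J_{\ell'}$ have no common positive zero.
\end{itemize}

From now on we fix $m\ge0$ and $p\ge1$. We set $x=j_{m,p}$ and $\lambda=x^2$, and we write $J_\ell$ for $J_\ell(x)$. By (B3), $J_\ell\ne0$ for $|\ell|\ne m$, and the real eigenspace $E$ of $\lambda$ consists of the functions $J_m(xr)g(\theta)$ with $g$ a multiple of an element of
\[
\G:=\{\cos(m\theta-\alpha):\alpha\in\mathbb R\}\quad\hbox{if }m\ge1,\qquad \G:=\{1\}\quad\hbox{if }m=0 .
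\]
For $g\in\G$, all the frequencies $\ell$ of $\phi g$ have the parity of $m+1$. For such $\ell$, and for functions $w$ with only these frequencies, we define
\begin{equation}\label{defR}
R_\ell:=\ell^2+1-m^2+2x\frac{J_\ell'}{J_\ell},\qquad
Q(w):=\sum_{\ell\equiv m+1\ (\mathrm{mod}\ 2)}R_\ell\,|\widehat w(\ell)|^2 .
\end{equation}
Note that $R_{-\ell}=R_\ell$.

\subsection{First and second order shape derivatives}

\begin{proposition}\label{second}
There is a constant $\kappa>0$, depending only on $(m,p)$, such that the following holds along every admissible deformation. If $m\ge1$ and $\lambda=\lambda_h(\D)=\lambda_{h+1}(\D)$, then $\lambda_h'=\lambda_{h+1}'=0$ and
\[
\lambda_h''=\kappa\min_{g\in\G}Q(\phi g),\qquad \lambda_{h+1}''=\kappa\max_{g\in\G}Q(\phi g).
\]
If $m=0$ and $\lambda=\lambda_h(\D)$, then $\lambda_h'=0$ and $\lambda_h''=\kappa\, Q(\phi)$.
\end{proposition}

\begin{proof}
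By monotonicity and scaling of the eigenvalues, dropping the remainder in \eqref{support} changes them only by $o(\e^2)$. So we may assume that $\Omega_\e=T_\e(\D)$, where $T_\e=I+\e V+\e^2W$ and $V,W$ are smooth fields equal to $\phi n+\phi'\tau$ and $\psi n+\psi'\tau$ on $\partial \D$.

By the Rellich--Kato theorem \cite[Chapter VII, in particular \S 6.5]{K}, the eigenvalues of $\Omega_\e$ near $\lambda$ form $\dim E$ analytic branches $\lambda(\e)$, with real orthonormal eigenfunctions $u_\e$ such that $u_\e\circ T_\e$ is analytic in $\e$. By elliptic regularity, $u_\e\circ T_\e$ is smooth in all the variables up to $\partial\D$.

Fix a branch, and denote by dots the $\e$-derivatives at $\e=0$. Let $u=u_0$, let $v\in E$, and let $g=\partial_ru$ and $\tilde g=\partial_rv$ on $\partial\D$. For every smooth $U$, Green's formula gives
\begin{equation}\label{green}
\int_\D v\,(\Delta+\lambda)U=-\int_0^{2\pi}U\tilde g\,d\theta .
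\end{equation}

Let us differentiate the equation of $u_\e$ and the condition $u_\e\circ T_\e=0$ on $\partial\D$. We get $(\Delta+\lambda)\dot u=-\dot\lambda u$ in $\D$ and $\dot u=-\phi g$ on $\partial\D$. Since $g\tilde g$ has only even frequencies, \eqref{green} yields $\dot\lambda\int_\D uv=-\int_0^{2\pi}\phi g\tilde g=0$, so that $\dot\lambda=0$. Hence the $\ell$-th Fourier coefficient of $\dot u(r,\cdot)$ is a multiple of $J_\ell(xr)$, and on $\partial\D$
\begin{equation}\label{dtn}
\widehat{\partial_r\dot u}(\ell)=-x\frac{J_\ell'}{J_\ell}\,\widehat{\phi g}(\ell)\qquad\hbox{for }|\ell|\ne m .
\end{equation}

A second differentiation gives $(\Delta+\lambda)\ddot u=-\ddot\lambda u$ in $\D$, and
\[
\ddot u+2V\cdot\nabla\dot u+D^2u(V,V)+2\psi g=0\qquad\hbox{on }\partial\D .
\]
On $\partial\D$ we have $u=\Delta u=0$, whence $D^2u(\tau,\tau)=g=-D^2u(n,n)$ and $D^2u(n,\tau)=g'$. Also, $V\cdot\nabla\dot u=\phi\,\partial_r\dot u-\phi'(\phi g)'$. The terms in $g'$ cancel, and we are left with
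\[
\ddot u=-2\phi\,\partial_r\dot u+(\phi^2+\phi'^2)g-2\psi g\qquad\hbox{on }\partial\D .
\]
Set $w=\phi g$ and $\tilde w=\phi\tilde g$. Since $g''=-m^2g$ and $\tilde g''=-m^2\tilde g$, an integration by parts shows that $\int_0^{2\pi}\phi'^2g\tilde g=\int_0^{2\pi}(w'\tilde w'-m^2w\tilde w)$. Moreover, $\int_0^{2\pi}\psi g\tilde g=0$ by parity. Therefore, by \eqref{green}, \eqref{dtn} and Parseval's identity,
\[
\ddot\lambda\int_\D uv=\int_0^{2\pi}\big[w'\tilde w'+(1-m^2)w\tilde w-2\tilde w\,\partial_r\dot u\big]d\theta
=2\pi\sum_\ell R_\ell\,\widehat w(\ell)\,\overline{\widehat{\tilde w}(\ell)} .
\]
This holds for all $v\in E$, and the branches start from an orthonormal basis of $E$. Thus the numbers $\ddot\lambda$ are the eigenvalues of the quadratic form $u\mapsto2\pi Q(\phi\,\partial_ru)$ on $E$. The functions $u\in E$ with $\partial_ru\in\G$ all have the same $L^2$ norm, and they span every line of $E$. Ordering the branches, we obtain the statement.
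\end{proof}

\section{Local minimality of the disk}

It is convenient to work with
\[
s:=\frac{x^2}4,\qquad \beta:=(m-1)(m-2),\qquad \gamma:=(m+1)(m+2).
\]
Table \ref{zeros} gives the values of $s$ that we need, obtained from the tabulated zeros \cite{O}. By (B2), it contains every value of $s$ below $55$. For $m\le9$, it also contains every value below $\gamma$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|rrrrr|}
\hline
$m$&$\beta$&$\gamma$&$p=1$&$p=2$&$p=3$&$p=4$&$p=5$\\
\hline
0&2&2&1.45&7.62&18.72&34.76&55.73\\
1&0&6&\bf 3.67&12.30&25.87&44.38&67.82\\
2&0&12&\bf 6.59&17.71&33.76&54.73&80.64\\
3&2&20&\bf 10.18&23.82&42.35&65.80&\\
4&6&30&\bf 14.40&30.61&51.64&77.58&\\
5&12&42&\bf 19.23&\bf 38.06&61.62&&\\
6&20&56&\bf 24.68&\bf 46.17&72.28&&\\
7&30&72&\bf 30.73&\bf 54.92&83.61&&\\
8&42&90&37.36&\bf 64.30&95.59&&\\
9&56&110&44.58&\bf 74.31&\bf 108.23&146.82&\\
10&&&52.39&84.95&&&\\
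11&&&60.76&&&&\\
\hline
\end{tabular}
\medskip
\caption{The values $s=j_{m,p}^2/4$, rounded to two decimals. For $m\le9$, those in $(\beta,\gamma)$ are in bold.}\label{zeros}
\end{table}

\subsection{The weights $R_\ell$}

By (B1), we can write the weights in two ways:
\begin{equation}\label{two}
R_\ell=(\ell-1)^2-m^2+2x\frac{J_{\ell-1}}{J_\ell}=(\ell+1)^2-m^2-2x\frac{J_{\ell+1}}{J_\ell}.
\end{equation}

\begin{lemma}\label{weights}
The following facts hold.
\begin{itemize}
\item[i)] If $x<j_{m+4,1}$ and $\ell\ge m+5$, then $0<(\ell-1)^2-m^2<R_\ell<(\ell+1)^2-m^2$.
\item[ii)] We have $s\ne\beta,\gamma$, and
\[
R_{m\pm1}=0,\qquad R_{m+3}=\frac{4(m+1)\gamma}{\gamma-s},\qquad R_{m-3}=\frac{4(m-1)\beta}{s-\beta}.
\]
\item[iii)] If $m\ge5$, then
\[
R_{m+5}=8(m+2)+\frac{4s}{m+4+a},\qquad R_{m-5}=-8(m-2)-\frac{4s}{m-4-b},
\]
where
\[
a:=\frac{s(\gamma-s)}{(m+2)\,[2s-(m+1)(m+3)]},\qquad b:=\frac{s(s-\beta)}{(m-2)\,[2s-(m-1)(m-3)]}.
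\]
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the numbers $J_{\ell-1},J_\ell,J_{\ell+1}$ are positive by (B2), and \eqref{two} applies.

Since $R_{m-k}=R_{-m+k}$, for (ii) and (iii) it suffices to compute $R_{\mu+k}$ with $\mu=\pm m$. Starting from $J_\mu=0$, the recurrence in (B1) gives
\begin{gather*}
xJ_{\mu+2}=2(\mu+1)J_{\mu+1},\qquad sJ_{\mu+3}=[(\mu+1)(\mu+2)-s]J_{\mu+1},\\
sxJ_{\mu+4}=2(\mu+2)[(\mu+1)(\mu+3)-2s]J_{\mu+1}.
\end{gather*}
As $J_{\mu+3}\ne0$, we have $s\ne\beta,\gamma$. The first form in \eqref{two} yields $R_{\mu+1}=0$ and
\[
R_{\mu+3}=4(\mu+1)+\frac{4(\mu+1)s}{(\mu+1)(\mu+2)-s},
\]
which is (ii). If $m\ge5$, then $J_{\mu+4}\ne0$, and the quotient $t:=-xJ_{\mu+3}/(2J_{\mu+4})$ equals $a$ for $\mu=m$ and $b$ for $\mu=-m$. One more step of the recurrence gives $xJ_{\mu+5}=2(\mu+4+t)J_{\mu+4}$. Hence $R_{\mu+5}=8(\mu+2)+4s/(\mu+4+t)$, which is (iii).
\end{proof}

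Inserting the bold entries of Table \ref{zeros} with $m\ge5$ into (iii), we obtain Table \ref{five}. For larger $m$ we use the next lemma.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|ccccccccc|}
\hline
$(m,p)$&$(5,1)$&$(5,2)$&$(6,1)$&$(6,2)$&$(7,1)$&$(7,2)$&$(8,2)$&$(9,2)$&$(9,3)$\\
\hline
$R_{m-5}$&$123$&$15.5$&$-117$&$64.9$&$-82.7$&$1126$&$-226$&$-153$&$-2157$\\
$R_{m+5}$&&&$97.9$&&$108$&&$94.6$&$102$&$121$\\
\hline
\end{tabular}
\medskip
\caption{The values of $R_{m\pm5}$ used in the proof, to within $1\%$.}\label{five}
\end{table}

\begin{lemma}\label{large}
If $m\ge10$ and $\beta<s<\gamma$, then $R_{m+5}+R_{m-5}<0$.
\end{lemma}

\begin{proof}
Since $2\beta-(m+1)(m+3)=m^2-10m+1>0$, both $a$ and $b$ are positive. Moreover, $b$ is the product of $s/(m-2)$ and $(s-\beta)/[2s-(m-1)(m-3)]$, which both increase with $s$. Evaluating at $s=\gamma$, we find
\[
b<\frac{6m(m+1)(m+2)}{(m-2)(m^2+10m+1)}<6\le m-4 .
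\]
So $0<m-4-b<m-4$. Setting $M:=s-8(m-4)$, we infer from Lemma \ref{weights}-(iii) that
\begin{equation}\label{sum5}
R_{m+5}+R_{m-5}<\frac{4s}{m+4+a}-\frac{4M}{m-4}=4\,\frac{8(m^2-16-s)-aM}{(m-4)(m+4+a)} .
\end{equation}
Now
\begin{gather*}
sM-4(m+2)[2s-(m+1)(m+3)]=(s-8m+8)^2+4(m^3-10m^2+43m-10)>0,\\
(\gamma-s)-2(m^2-16-s)=s-\beta+36>0 .
\end{gather*}
The first line gives $aM>4(\gamma-s)$, and the second gives $4(\gamma-s)>8(m^2-16-s)$. Thus the right-hand side of \eqref{sum5} is negative.
\end{proof}

\subsection{Sign of $\lambda''$}

Our main test perturbations are $\phi=4\cos k\theta$, with $k$ odd. For $m\ge1$ and $g=\cos(m\theta-\alpha)$, we have $\phi g=2\cos((m+k)\theta-\alpha)+2\cos((m-k)\theta-\alpha)$, so that
\begin{equation}\label{mode}
Q(\phi g)=\begin{cases}2R_{m+k}+2R_{m-k}&\hbox{if }k\ne m,\\ 2R_{2m}+4R_0\cos^2\alpha&\hbox{if }k=m.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
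By Proposition \ref{second}, the first derivatives always vanish. If $\lambda_h''<0$ for some admissible deformation, then $\lambda_h(\Omega_\e)<\lambda_h(\D)$ for small $\e\ne0$. So we only have to study the sign of $Q(\phi g)$. By Table \ref{zeros}, each pair $(m,p)$ falls into one of four cases:
\begin{itemize}
\item[] {\it Case 1.} $s\notin(\beta,\gamma)$ and $(m,p)\ne(0,1)$;
\item[] {\it Case 2.} $s\in(\beta,\gamma)$, and either $m\ge8$ or $(m,p)=(6,1)$;
\item[] {\it Case 3.} $(0,1)$, $(1,1)$, $(2,1)$, $(3,1)$, $(4,1)$, $(5,1)$, $(5,2)$, $(6,2)$;
\item[] {\it Case 4.} $(7,1)$, $(7,2)$.
\end{itemize}
Let us order the entries of Table \ref{zeros}, counting twice those with $m\ge1$. The pairs of Case 3 correspond, respectively, to the indices
\[
1;\quad 2,3;\quad 4,5;\quad 7,8;\quad 11,12;\quad 16,17;\quad 33,34;\quad 41,42,
\]
and those of Case 4 to $26,27$ and $49,50$. Accordingly, we must show that the disk is a weak local minimizer for both indices (or the only one) in Case 3 and for the upper index in Case 4, and that a negative second derivative occurs for every other index.

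\medskip
\noindent{\it Case 1.} We take $\phi=4\cos3\theta$ and use Lemma \ref{weights}-(ii). If $m=0$, then $s>2$ and $Q(\phi)=8R_3=64/(2-s)<0$. If $m=3$, then $s>20$, and \eqref{mode} gives
\[
Q(\phi g)\le-\frac{640}{s-20}+\frac{64}{s-2}<0\qquad\hbox{for all }g\in\G .
\]
For the other values of $m$, \eqref{mode} gives
\[
Q(\phi g)=16\,\frac{(4m^2+2)s-\beta\gamma}{(\gamma-s)(s-\beta)}\qquad\hbox{for all }g\in\G .
\]
The denominator is negative. The numerator is positive, because $4s>m^2$ by (B2), while $\beta\gamma=m^4-5m^2+4<m^4$.

\medskip
\noindent{\it Case 2.} We take $\phi=4\cos5\theta$. Then $Q(\phi g)=2(R_{m+5}+R_{m-5})$ for all $g\in\G$. This is negative by Lemma \ref{large} if $m\ge10$, and by Table \ref{five} for the four remaining pairs $(6,1)$, $(8,2)$, $(9,2)$, $(9,3)$.

\medskip
\noindent{\it Case 3.} We begin with an observation that is also valid in Case 4. We have $x<j_{m+4,1}$, by (B2) if $p=1$ and by Table \ref{zeros} if $p=2$. We also have $s<\gamma$, and $s>\beta$ when $m\ge1$. Hence Lemma \ref{weights} gives
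\begin{equation}\label{pos}
R_\ell>0\ \hbox{ for }\ell\ge m+3,\qquad R_{m\pm1}=0,\qquad R_{m-3}>0\ \hbox{ if }m\ge3 .
\end{equation}
As $R_{-\ell}=R_\ell$, this leaves only the weights with $0\le\ell\le m-5$. In Case 3 there are none if $m\le4$. If $m=5$ or $6$, there is only $R_{m-5}$, which is positive by Table \ref{five}. So all the weights are non negative, and $Q(\phi g)\ge0$ for all $\phi$ and $g$.

\medskip
\noindent{\it Case 4.} By \eqref{pos}, only $R_0$ and $R_{\pm2}$ can be negative. From \eqref{two} we get $R_2+48=2xJ_1/J_2$ and $R_0+48=-2xJ_1/J_0$. Hence, by (B1),
\begin{equation}\label{r0}
\frac1{R_0+48}=\frac1{R_2+48}-\frac1{4s}.
\end{equation}

Let first $p=2$. By Table \ref{five}, $R_2>4s$, so \eqref{r0} gives $R_0<-48-4s<-267$. On the other hand, $R_{14}<176$ by Lemma \ref{weights}-(i). Taking $k=7$ and $\alpha=0$ in \eqref{mode}, we find $Q(\phi g)=2R_{14}+4R_0<0$, that is, $\lambda_{49}''<0$. Now let $\phi$ be arbitrary. We can choose $g\in\G$ orthogonal to $\phi$, which means that $\widehat{\phi g}(0)=0$. Since $R_0$ is the only negative weight, $Q(\phi g)\ge0$. Thus $\lambda_{50}''\ge0$.

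Let now $p=1$. By Table \ref{five}, $-84<R_2<-80$, so \eqref{r0} gives $R_0>R_2>-84$. By Table \ref{five} and Lemma \ref{weights}-(i),
\[
100<R_{12}<120,\qquad R_{14}>120,\qquad 176<R_{16}<240 .
\]
For $\phi=8\cos5\theta+4\cos9\theta$ and $g=\cos7\theta$, we have $\phi g=6\cos2\theta+4\cos12\theta+2\cos16\theta$. Hence
\[
Q(\phi g)=2(9R_2+4R_{12}+R_{16})<2(-720+480+240)=0,
\]
that is, $\lambda_{26}''<0$. Finally, for an arbitrary $\phi$, the parallelogram identity gives
\begin{equation}\label{trace}
Q(\phi\cos7\theta)+Q(\phi\sin7\theta)=\sum_{k\ge1,\ k\ \mathrm{odd}}(R_{7+k}+R_{7-k})\,|\widehat\phi(k)|^2 .
\end{equation}
A negative weight occurs only for $k=5,7,9$, and then $R_{7+k}+R_{7-k}>100-84>0$. So one of the two terms on the left-hand side is non negative, and $\lambda_{27}''\ge0$.
\end{proof}

\begin{remark}
The proof also shows that, for $h$ in \eqref{list}, we have $\lambda_h''>0$ unless $\phi$ is a combination of $\cos\theta$ and $\sin\theta$, which corresponds to a translation. For $h=27$, this is because the coefficients in \eqref{trace} are positive for $k\ge3$. For the other indices, $\lambda_h''=0$ and \eqref{pos} provide $g\in\G$ such that $\widehat{\phi g}(m+k)=0$ for all odd $k\ge3$. This gives $\widehat\phi(k)=0$ if $m=0$. If $m\ge1$, it gives $|\widehat\phi(k)|=|\widehat\phi(k+2m)|$, and again $\widehat\phi(k)=0$, since the Fourier coefficients tend to zero.
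\end{remark}

\end{document}
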